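# Cluster structures on configuration spaces of partial flags

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scott proved that the ring of $SL(V)$-invariants of a tuple of vectors is a cluster algebra. We prove the same for vectors and covectors, in every dimension and for every admissible cyclic ordering. This removes the parity and size restrictions from a theorem of Fu. More generally, for every simple group and every sufficiently long admissible sequence of parabolic subgroups, the ring of invariants of decorated partial flags is an upper cluster algebra. An example shows that "upper" cannot be dropped for the resulting structure. Frozen variables are never inverted.

## 1. Introduction

### 1.1 Previous results

Let $V$ be a complex vector space of dimension $d\ge2$, and put
$$R_{a,b}(V)=\mathbb C[V^a\times (V^*)^b]^{SL(V)}.$$
By Weyl [We], this ring is generated by the determinants of $d$ vectors, the determinants of $d$ covectors, and the pairings of a vector with a covector. These are the *Weyl generators*.

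A *signature* is a cyclic ordering of the vectors and covectors, recorded as a periodic sequence of signs $\pm1$. Following [Fu], it is *admissible* if its partial sums take every value modulo $d$. This is automatic when $a\neq b$.

The best results I know of are the following.

- Scott [Sc] proved that $R_{a,0}(V)$, the homogeneous coordinate ring of a Grassmannian, is a cluster algebra.
- Fomin and Pylyavskyy [FP] conjectured that every $R_{a,b}(V)$ has natural cluster structures. They proved this for $d=3$ and admissible signatures.
- Carde [Ca] treated all $d$ when $a,b\ge d$ and the vectors are consecutive.
- Fu [Fu] treated admissible signatures when **$d$ is odd and $a+b>d^2$**, with better bounds for special signatures. Fu left even $d$ open, and conjectured an extension to decomposable tensors in arbitrary exterior powers of $V$.
- For *complete* flags of a general group, Goncharov and Shen [GS] constructed cluster coordinates on configuration spaces. Fei [Fe] proved that the invariant ring of three complete flags is an upper cluster algebra in simply laced types; see also [Fr].

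### 1.2 New results

**Theorem 1.** *Let $d\ge 2$ and $\max(a,b)\ge d$. Every admissible signature determines a cluster structure on $R_{a,b}(V)$ for which this ring equals both the cluster algebra and the upper cluster algebra. All cluster variables are multihomogeneous. Every Weyl generator is, up to a scalar, a cluster variable or a frozen variable. For $b=0$ the structure is Scott's.*

If $\max(a,b)<d$, then $R_{a,b}(V)$ is the polynomial ring in the pairings, so the size hypothesis excludes only trivial rings.

Theorem 1 rests on a more general result. Let $G$ be a simple, simply connected complex group, with Borel subgroup $B=TU$, simple roots $\Pi$, Weyl group $W$ and Coxeter number $h$. Fix a cyclic sequence $\mathbf I=(I_i)_{i\in\mathbb Z/m}$ of proper subsets of $\Pi$. Let $P_i\supset B$ be the parabolic subgroup whose Levi factor has simple roots $I_i$. Put
$$X=\prod_i G/P_i,\qquad \widehat X=\prod_i G/[P_i,P_i],\qquad R_{\mathbf I}=\mathcal O(\widehat X)^G .$$
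Then $\widehat X\to X$ is a torsor under the torus $H=\prod P_i/[P_i,P_i]$, and $R_{\mathbf I}$ is graded by the characters of $H$.

Points of $\mathcal B=G/B$ are called *flags*. We write $\operatorname{pos}(gB,g'B)=w$ if $g^{-1}g'\in BwB$. Let $w_i=w_{I_i}w_0$, where $w_{I_i}$ and $w_0$ are the longest elements of $W_{I_i}$ and $W$. Then $\ell(w_i)=\dim G/P_i$ and $w_i^{-1}I_i\subset\Pi$. Put
$$Z=\{(B_i)\in\mathcal B^m:\operatorname{pos}(B_i,B_{i+1})=w_i\text{ for all } i\in\mathbb Z/m\}.$$
Projecting each $B_i$ to $G/P_i$ gives a map $Z\to X$.

Call $\mathbf I$ *admissible* if there is no infinite sequence $\alpha_i\in I_i$ $(i\ge i_0)$ with $\alpha_{i+1}=w_i^{-1}\alpha_i$. Call it *good* if it is admissible and $Z\ne\emptyset$.

**Theorem 2.** *An admissible sequence is good if $m\ge2h$, or if it has a good subsequence. For every good $\mathbf I$ the following hold.*

1. *The map $Z\to X$ is an open immersion.*
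2. *$R_{\mathbf I}$ is an upper cluster algebra with a skew-symmetrizable exchange matrix of full rank and with homogeneous cluster variables.*
3. *The frozen variables are the equations of the divisorial components of $X\setminus Z$.*
4. *Up to rescaling the variables, the structure depends only on the cyclic sequence $\mathbf I$.*

Any sequence containing a complete flag ($I_i=\emptyset$) is admissible.

Now let $G=SL(V)$ and $G/P_i=\operatorname{Gr}(k_i,V)$. Then $R_{\mathbf I}$ is the invariant ring of decomposable tensors $E_i\in\bigwedge^{k_i}V$. For $j\ne k_i$, the element $w_i^{-1}$ sends the $j$-th simple root to the one with index $j-k_i \bmod d$. So admissibility means that the partial sums of the periodic sequence $(k_i)$ take every value modulo $d$.

Thus Theorem 2 proves the upper cluster algebra form of Fu's conjecture for every admissible sequence with $m\ge2d$. For example, it applies to $m\ge 2d$ points of $\operatorname{Gr}(k,d)$ whenever $\gcd(k,d)=1$. Scott's rings are the case $k=1$.

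**Theorem 3.** *For $d=6$, the sequence $(k_i)=(3,3,3,3,1,1,1,1,1,1)$ is good, and the cluster algebra given by Theorem 2 is strictly smaller than $R_{\mathbf I}$.*

Theorem 3 concerns the structure built here and does not exclude unrelated ones. I expect that the structures in Theorem 1 agree with Fu's where both are defined, but I have not checked this.

### 1.3 Method and credits

Section 2 shows that a single log-canonical torus chart makes a factorial ring an upper cluster algebra. No quiver or exchange relation has to be computed, and the sign problem for even $d$ disappears.

- The linear equations for the exchange matrix come from [GSV1, BZ]. They were used for polynomial Poisson algebras of CGL type in [GY, LLM].
- Passing from vectors to a closed chain of flags follows [STWZ, Fu].
- Our charts are cyclic versions of Deodhar's strata [De] and of the charts on braid varieties in [CGGLSS, GLS].
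- Our bracket is of the kind familiar from quasi-Poisson geometry [LS].

We prove everything we need about these constructions.

## 2. A recognition criterion

For a seed with extended cluster $x$, let $L^+(x)$ be the ring of Laurent polynomials in $x$ that are polynomial in the frozen variables. The upper cluster algebra $\mathcal U$ is the intersection of these rings over the mutation class. The cluster algebra $\mathcal A$ is the $\mathbb C$-algebra generated by all cluster variables and frozen variables. We write $\beta_k$ for the $k$-th column of the extended exchange matrix.

We use three standard facts.

- **(F1)** $\mathcal A\subset\mathcal U$ [FZ, Prop. 11.2].
- **(F2)** Full rank is preserved by mutation. In full rank, $\mathcal U=L^+(x)\cap\bigcap_kL^+(\mu_kx)$. See [BFZ, Cor. 1.9], and [GSV2, Thm. 3.11] for non-inverted frozen variables.
- **(F3)** Suppose the $x_j$ are homogeneous and $\{x_i,x_j\}=\Lambda_{ij}x_ix_j$. Suppose that $\deg x^{\beta_k}=0$ and $\Lambda\beta_k=d_ke_k$, with $d_k>0$, for each mutable $k$. Then the same holds in every seed. Under mutation, $\Lambda$ and the degree map change by one and the same element of $GL_n(\mathbb Z)$ [BZ, §3], [GSV1].

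**Proposition 2.1.** *Let $R$ be a finitely generated factorial $\mathbb C$-algebra with $R^\times=\mathbb C^\times$. Assume $R$ is graded by a lattice and has a skew-symmetric biderivation $\{\,,\}$. Let $x_1,\dots,x_n$ be algebraically independent homogeneous primes such that:*

- *(i) $R[(x_1\cdots x_n)^{-1}]=\mathbb C[x_1^{\pm1},\dots,x_n^{\pm1}]$;*
- *(ii) $\{x_i,x_j\}=\Lambda_{ij}x_ix_j$ with $\Lambda_{ij}\in\mathbb Q$;*
- *(iii) if $\nu\in\mathbb Z^n$, $\deg x^\nu=0$ and $\Lambda\nu=0$, then $\nu=0$.*

*Then, after rescaling, $x$ is the extended cluster of a full rank seed with $\mathcal U=R$. Moreover:*

- *(a) $x_k$ is frozen if and only if $\{x_k,R\}\subset x_kR$. In that case the other $x_j$ are algebraically independent modulo $x_k$.*
- *(b) In every seed the variables are homogeneous primes of $R$, and the exchange binomials are irreducible Laurent polynomials.*
- *(c) For every cluster variable or frozen variable $z$, the derivation $\{z,\cdot\}$ is locally nilpotent on $R/zR$.*

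*Proof.* Put
$$L=\mathbb C[x^{\pm1}],\qquad L_k=\mathbb C[x_j^{\pm1}:j\ne k],\qquad R_k=R[x_j^{-1}:j\ne k].$$
Factoriality gives $R=\bigcap_kR_k$. Let $\mathfrak q_k=L_k\cap x_kR_k$, a prime ideal of $L_k$. We will use the following observation.

$(*)$ If $L_k[x_k]\subset E\subset R_k$ is a subring and $E/x_kE\to R_k/x_kR_k$ is injective, then $E=R_k$.

Indeed, for $f\in R_k$ some $x_k^ef$ lies in $E$, and injectivity lets us lower $e$ to $0$.

Declare $k$ frozen if $\mathfrak q_k=0$. In that case $(*)$ gives $R_k=L_k[x_k]$, so $\{x_k,R\}\subset x_kR_k\cap R=x_kR$.

*The exchange matrix.* Suppose $\mathfrak q_k\ne0$. For $j\ne k$, the derivation $x_j^{-1}\{x_j,\cdot\}$ preserves $L_k$ and $x_kR_k$, hence also $\mathfrak q_k$. It multiplies $x^\nu$ by $(\Lambda\nu)_j$. The ideal $\mathfrak q_k$ is also homogeneous. Decomposing into simultaneous eigenvectors, we see that $\mathfrak q_k$ is generated by its intersection with $\mathbb C[M_k]$, where
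$$M_k=\{\nu\in\mathbb Z^n:\ \nu_k=0,\ \deg x^\nu=0,\ (\Lambda\nu)_j=0\text{ for }j\ne k\}.$$

By (iii), $\nu\mapsto(\Lambda\nu)_k$ embeds $M_k$ in $\mathbb Q$. Since $\mathfrak q_k$ is nonzero and prime, it follows that
$$M_k=\mathbb Z\beta_k,\qquad \mathfrak q_k=(x^{\beta_k}-c_k),\qquad c_k\in\mathbb C^\times .$$
Choose the sign of $\beta_k$ so that $\Lambda\beta_k=d_ke_k$ with $d_k>0$.

These equations show that the $\beta_k$ are linearly independent. The expression $\beta_j^T\Lambda\beta_k=d_k(\beta_j)_k$ is skew in $j,k$. So the $\beta_k$ are the columns of a skew-symmetrizable extended exchange matrix of full rank. By their independence we can rescale the $x_j$ so that every $c_k=-1$.

*The ring $R_k$ for mutable $k$.* The element $y=(1+x^{\beta_k})/x_k$ lies in $R_k$. It equals the mutated variable $x_k'$ up to a unit of $L_k$. The derivation $\delta=\{x_k,\cdot\}$ satisfies
$$\delta x_k=0,\qquad \delta L_k\subset x_kL_k,\qquad \delta y=d_kx^{\beta_k}\equiv-d_k\pmod{x_k}.\tag{2.1}$$
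In characteristic zero, a derivation that kills a field kills every element algebraic over it. So in $R_k/x_kR_k$, the element $y$ is transcendental over $L_k/\mathfrak q_k$.

Let $E=L_k[x_k,y]$. Then $E/x_kE$ is a quotient of the polynomial ring $(L_k/\mathfrak q_k)[y]$, which we have just shown injects into $R_k/x_kR_k$. By $(*)$, $R_k=L_k[x_k,x_k']$.

*The upper cluster algebra.* Let $Q_k=x_kx_k'$ be the exchange binomial. Write $f\in L$ as
$$f=\sum_ef_ex_k^e=\sum_ef_eQ_k^e\,(x_k')^{-e},\qquad f_e\in L_k .$$
Then $f$ is Laurent in $\mu_kx$ exactly when all $f_eQ_k^e$ lie in $L_k$, that is, when $f\in L_k[x_k,x_k']=R_k$. No frozen variable divides $Q_k$. So if such an $f$ lies in $L^+(x)$, it also lies in $L^+(\mu_kx)$. Hence
$$R=\bigcap_kR_k=L^+(x)\cap\bigcap_{k\text{ mutable}} L^+(\mu_kx)=\mathcal U$$
by (F2).

*The remaining assertions.* Part (a) follows from the frozen case and (2.1).

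For (b), work in any seed. A Laurent monomial lying in $R=\mathcal U$ has nonnegative exponents, as one sees by rewriting it in the adjacent seeds. Any factor in $R$ of a variable of the seed is a unit of the Laurent ring, hence a monomial. So the variables are prime; this argument is from [GeLS]. Each $x_k'$ is prime in $R$ and is not a monomial, so it stays prime in the Laurent ring, which is a localization of $R$. Thus $Q_k$ is irreducible there. Homogeneity follows from (F3).

Part (c) holds in the initial seed by (a), (2.1) and $R_k=L_k[x_k,y]$. By (b) and (F3), every seed satisfies (i)–(iii), so the same proof applies to it. ∎

**Lemma 2.2.** *In the situation of Proposition 2.1, let $x$ be any extended cluster and $k$ a mutable index. Let $z$ be a prime of $R$ not associate to $x_k$. Suppose that replacing $x_k$ by $z$ gives an algebraically independent tuple satisfying (i). Then $z\in\mathbb C^\times x_k'$.*

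*Proof.* The binomial $x_kx_k'$ is irreducible in $L_k$, hence in $L_k[z^{\pm1}]=R_k[z^{-1}]$. The prime $x_k$ is not a unit of this ring, so $x_k'$ is. Being a prime of $R$, it is associate to $z$ or to some $x_j$. The second case is impossible. ∎

**Remark 2.3.** An extended cluster determines the structure, in the following sense. Consider a seed with $\mathcal A\subset R\subset L^+(x)$ whose exchange binomials are irreducible Laurent polynomials. Then $k$ is frozen exactly when $\mathfrak q_k=0$, and otherwise the exchange binomial generates $\mathfrak q_k$.

So take two such seeds with the same variables up to scalars $t_j$. Their columns $\beta_k$ agree up to sign, and $t^{\beta_k}=1$. By skew-symmetrizability, the signs are constant on the connected components of the mutable part. The two seeds therefore generate the same cluster variables up to scalars.

## 3. Closed chains of flags

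The ring $\mathcal O(\widehat X)$ is a tensor product of multihomogeneous coordinate rings of flag varieties. It is finitely generated and factorial, and its units are constant. Its spectrum contains $\widehat X$ as an open set with complement of codimension at least two.

Since $G$ is connected and has no nontrivial characters, the prime factors of an invariant are invariant. Hence $R=R_{\mathbf I}$ is a finitely generated factorial ring with fraction field $\mathbb C(\widehat X)^G$. Its homogeneous primes are the equations of the $G$-stable prime divisors of $X$. A hat will denote the preimage in $\widehat X$.

Put $N=\dim\mathcal B$ and $\ell=\dim X=\sum\ell(w_i)$. Let $\langle\,,\rangle$ be a positive rational multiple of the Killing form. For $SL(V)$ we take the trace form.

For a flag $C$, let $\mathfrak b_C$ be its stabilizer in $\mathfrak g$ and let $\mathfrak u_C=\mathfrak b_C^\perp$ be the nilradical. The *Cartan part* of $y\in\mathfrak b_C$ is its image $\bar y_C\in\mathfrak b_C/\mathfrak u_C\cong\operatorname{Lie}T$. If $\operatorname{pos}(C,C')=w$ and $y\in\mathfrak b_C\cap\mathfrak b_{C'}$, then $\bar y_{C'}=w^{-1}\bar y_C$. We abbreviate $\mathfrak b_{B_i},\mathfrak u_{B_i}$ to $\mathfrak b_i,\mathfrak u_i$.

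Regard $Z$ as the scheme-theoretic intersection of its $m$ defining conditions. They have codimensions $N-\ell(w_i)$, so every component of $Z$ has dimension at least $\ell$. A Zariski tangent vector moves each pair $(B_i,B_{i+1})$ by some $\xi_i\in\mathfrak g$. Thus
$$T_{(B_i)}Z=\{(\xi_i):\xi_i-\xi_{i-1}\in\mathfrak b_i\}\Big/\prod_i(\mathfrak b_i\cap\mathfrak b_{i+1}).\tag{3.1}$$
The numerator has dimension $\dim\mathfrak g+m\dim B-\dim\sum\mathfrak b_i$. Therefore
$$\dim T_{(B_i)}Z=\sum_i\ell(w_i)+\dim\bigcap_i\mathfrak u_i.\tag{3.2}$$
Both formulas hold for any cyclic sequence of elements of $W$.

**Lemma 3.1.** *If $\mathbf I$ is good, then $Z\to X$ is an open immersion, and $\bigcap\mathfrak u_i=0$ at every point of $Z$.*

*Proof.* For $\alpha\in\Pi$, let $P^\alpha$ be the maximal parabolic subgroup omitting $\alpha$. Call the image of a flag in $G/P^\alpha$ its *$\alpha$-component*. If $\alpha\notin I_i$, the $\alpha$-component of $B_i$ is determined by the image $p_i\in G/P_i$ of $B_i$.

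Let $\alpha\in I_i$ and $\alpha'=w_i^{-1}\alpha$. We claim that
$$P_i\cap w_iP^{\alpha'}w_i^{-1}\subset P^\alpha .$$
The left side is connected and contains $T$, so it suffices to compare roots. A root $\gamma$ of $P_i$ that is not a root of $P^\alpha$ is a negative combination of $I_i$ involving $\alpha$. Then $w_i^{-1}\gamma$ is negative and involves $\alpha'$, so it is not a root of $P^{\alpha'}$. This proves the claim.

The pairs in position $w_i$ form one $G$-orbit. By the claim, the $\alpha$-component of $B_i$ is therefore determined by $p_i$ and the $\alpha'$-component of $B_{i+1}$. This holds both for points and for tangent vectors. By admissibility the recursion terminates, so $Z\to X$ is injective on points and on Zariski tangent spaces.

Now (3.2) gives $\bigcap\mathfrak u_i=0$, and $Z$ is smooth of dimension $\ell$. The map is étale and injective, hence an open immersion. ∎

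At a point of $\widehat X$, let $\mathfrak s_i\subset\mathfrak g$ be the stabilizer of the $i$-th coordinate. It is a conjugate of $\operatorname{Lie}[P_i,P_i]$. It contains $\mathfrak u_C$ for every flag $C$ over $p_i$.

**Lemma 3.2.** *Let $\mathbf I$ be good. At a point of $\widehat Z$, suppose $\eta_i\in\mathfrak s_i$ and $\eta_i-\eta_{i-1}\in\mathfrak u_i$ for all $i$. Then $\eta_i\in\mathfrak u_i\cap\mathfrak u_{i+1}$ for all $i$. In particular, $G$ acts on $\widehat Z$ with finite stabilizers.*

*Proof.* The tuple $(\eta_i)$ is a tangent vector to $Z$ that maps to zero in $TX$. Hence $\eta_i\in\mathfrak b_i\cap\mathfrak b_{i+1}$.

Let $t_i$ be the Cartan part of $\eta_i$ at $B_i$. It is a combination of the coroots $\alpha^\vee$ with $\alpha\in I_i$. Since $\eta_{i+1}-\eta_i\in\mathfrak u_{i+1}$, we have $t_{i+1}=w_i^{-1}t_i$. If $\alpha^\vee$ occurs in $t_i$, then $(w_i^{-1}\alpha)^\vee$ occurs in $t_{i+1}$, and so on forever. This contradicts admissibility, so all $t_i=0$.

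For the last assertion, take all $\eta_i$ equal and use $\bigcap\mathfrak u_i=0$. ∎

For a cyclic word $\mathbf t=(t_1,\dots,t_r)$ in the simple reflections, let $Z(\mathbf t)$ be the variety of *closed galleries* $(C_j)_{j\in\mathbb Z/r}$ with $\operatorname{pos}(C_{j-1},C_j)=t_j$. Put $Z(\emptyset)=\mathcal B$.

Two flags in position $w$ are joined by a unique gallery of any given reduced type for $w$, called a *geodesic*. So concatenating reduced words for the $w_i$ gives a word $\mathbf s$ of length $\ell$ with $Z\cong Z(\mathbf s)$.

**Lemma 3.3.** *An admissible sequence is good if it has a good subsequence or if $m\ge2h$.*

*Proof.* We first show that $Z\neq\emptyset$ if some subword of $\mathbf s$ has a closed gallery with $\bigcap\mathfrak u_{C_j}=0$.

Define $\overline Z$ by the weaker conditions $\operatorname{pos}(C_{j-1},C_j)\in\{e,s_j\}$. Its components have dimension at least $\ell$, and it is stratified by the varieties $Z(\mathbf t)$ for subwords $\mathbf t$. The given gallery is a point of $\overline Z$, and the condition $\bigcap\mathfrak u_{C_j}=0$ is open. By (3.2), near this point the strata of proper subwords have dimension less than $\ell$. So $Z(\mathbf s)\ne\emptyset$.

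A good subsequence supplies such a gallery by Lemma 3.1.

Now let $m\ge 2h$. Each $w_i$ involves every simple reflection. Otherwise $w_i$ would fix a fundamental weight $\omega$, and the nonzero dominant weight $\omega-w_0\omega=\omega-w_{I_i}\omega$ would lie in the span of $I_i$. This is impossible for simple $G$.

Let $c_+$ and $c_-$ be the products of the simple reflections in the two parts of the bipartite Dynkin diagram. Each is a product of commuting reflections, so each has a reduced word occurring as a subword in every $w_i$. The product $c_+c_-c_+\cdots$ with $h$ factors is a reduced expression for $w_0$ [Bo, Ch. V, §6, Ex. 2]. So $\mathbf s$ contains two successive reduced words for $w_0$ as a subword. Two opposite flags then give the required gallery. ∎

From now on $\mathbf I$ is good. By Lemma 3.2, $n:=\dim R=\dim\widehat X-\dim G$.

## 4. The bracket

A covector on $\widehat X$ is a tuple $\mu=(\mu_1,\dots,\mu_m)$ with $\mu_i\in\mathfrak s_i^\perp$. In particular $\mu_i\in\mathfrak b_C$ for every flag $C$ over $p_i$. If $\mu$ annihilates the $H$-orbit, then $\mu_i\in\mathfrak u_C$. It annihilates the $G$-orbit exactly when $\sum\mu_i=0$; we then call it *balanced*.

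For balanced $\mu,\mu'$, put $\xi_j=\mu_1+\dots+\mu_j$ and
$$\pi(\mu,\mu')=\tfrac12\sum_{i<j}\big(\langle\mu_i,\mu'_j\rangle-\langle\mu_j,\mu'_i\rangle\big)=\sum_j\langle\xi_j-\tfrac12\mu_j,\ \mu_j'\rangle.\tag{4.1}$$
Rotating the indices changes all $\xi_j$ by the same element, so it does not change $\pi$.

Define $\{f,g\}=\pi(df,dg)$ for $f,g\in R$. This is a skew biderivation of $R$. The derivation $\{f,\cdot\}$ is induced by the regular vector field $\mathsf v_f$ on $\widehat X$ that moves the $j$-th coordinate by $\xi_j-\frac12\mu_j$, where $\mu=df$.

**Lemma 4.1.** *At a point of $\widehat Z$, let $\mu$ be a balanced covector that annihilates the $H$-orbit. If $\pi(\mu,\mu')=0$ for all balanced $\mu'$, then $\mu=0$.*

*Proof.* We have $\mu_j\in\mathfrak u_j\subset\mathfrak s_j$. So the hypothesis says that the vector moving the $j$-th coordinate by $\xi_j$ is tangent to the $G$-orbit. That is, there is $c\in\mathfrak g$ with $\eta_j:=\xi_j-c\in\mathfrak s_j$ for all $j$.

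Since $\eta_j-\eta_{j-1}=\mu_j$, Lemma 3.2 gives $\eta_j\in\mathfrak u_{j+1}$. For any tangent vector $(\zeta_j)$ as in (3.1),
$$\sum_j\langle\mu_j,\zeta_j\rangle=\sum_j\langle\eta_j,\zeta_j-\zeta_{j+1}\rangle=0 .$$
So $\mu$, viewed as a covector on $X$, vanishes on $TZ=TX$. ∎

**Lemma 4.2.** *If $p\in R$ is the equation of a divisorial component of $X\setminus Z$, then $\{p,R\}\subset pR$.*

*Proof.* Take a local holomorphic integral curve of $\mathsf v_f$ through a point of $\widehat Z$. Transport the flag $B_j$ along the curve by the time-dependent element $\xi_j-\frac12\mu_j$. It remains over $p_j$, so $\mu_j\in\mathfrak b_j$ at all times.

Hence the velocity of $B_j$ is given both by $\xi_j$ and by $\xi_{j-1}$. The pair $(B_j,B_{j+1})$ thus moves by the single element $\xi_j$ and keeps its relative position. So the whole curve lies in $\widehat Z$.

The complement of $\widehat Z$ is therefore preserved by the flow as well. So $\mathsf v_f$ is tangent to $\{p=0\}$ for every $f\in R$. ∎

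## 5. Torus charts

A *tower* is a composite of morphisms, each of which is an isomorphism, the complement of a section in a $\mathbb P^1$-bundle, or the complement of two disjoint sections. Base changes of towers are towers. A tower over an irreducible variety is irreducible.

We recall a basic property of the Bruhat decomposition. Let $\operatorname{pos}(C,C'')=w$ and let $s$ be a simple reflection. The flags $C'$ with $\operatorname{pos}(C',C'')=s$ form an affine line.

- If $ws>w$, all of them have $\operatorname{pos}(C,C')=ws$.
- If $ws<w$, one of them has position $ws$ and the others have position $w$.

Prescribing $u=\operatorname{pos}(C,C')$ therefore leaves either no choice of $C'$, or
$$\text{a point, }\ \mathbb C^\times,\ \text{ or }\ \mathbb A^1,\quad\text{according as }\ \ell(u)+1-\ell(w)=0,\ 1,\ \text{or } 2.\tag{5.1}$$
The same holds with left and right exchanged.

**Cuts.** Suppose $Z(\mathbf t)$ is irreducible. Choose an arc $J$ of the closed gallery, possibly the whole circle opened at a vertex. Choose a chain of subarcs $J_1\subset\dots\subset J_r=J$, where $J_k$ has $k$ steps. Let $Z(\mathbf t)^\circ$ be the dense open set on which the endpoints of every $J_k$ have their generic relative position.

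Replace the part of the gallery along $J$ by a geodesic of a chosen type with the same endpoints. This gives a $G$-equivariant map $Z(\mathbf t)^\circ\to Z(\mathbf t')$, which we call a *cut*. It is a tower: restore the deleted flags one at a time, from the outside inward, using (5.1). In particular $Z(\mathbf t')$ is irreducible.

**Charts.** A *chart* $S\subset Z$ is the domain of a composite of cuts that starts at $Z(\mathbf s)$ and ends with a cut along the whole circle. It is a dense, open, $G$-stable subset of $X$, and a tower over $\mathcal B$. Let $x(S)\subset R$ be the set of equations of the divisorial components of $X\setminus S$.

**Lemma 5.1.** *For every chart $S$, the set $x(S)$ consists of $n$ algebraically independent homogeneous primes and satisfies condition (i) of Proposition 2.1.*

*Proof.* Suppose the tower $S\to\mathcal B$ has $p$ layers with fibre $\mathbb C^\times$ and $q$ layers with fibre $\mathbb A^1$. The cuts reduce the length of the word from $\ell$ to $0$, so (5.1) gives $\ell=p+2q$. Also $\ell=\dim S=N+p+q$. Hence $q=N$.

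Let $F$ be the fibre of $\widehat S\to\mathcal B$ over the base flag. On a product of a torus and an affine space, every torsor under a torus or a line bundle is trivial. By induction along the tower, $F\cong\mathbb T\times\mathbb A^N$ for a torus $\mathbb T$.

The group $U$ fixes all units of $\mathcal O(F)$, so it preserves each fibre $\mathbb A^N$. By Lemma 3.2 all its orbits have dimension $N$. They are thus open in the fibres, so each fibre is one orbit. Hence $\mathcal O(F)^U=\mathcal O(\mathbb T)$.

The torus $T$ acts on each unit by a character. So $\mathcal O(\widehat S)^G=\mathcal O(F)^B$ is the group algebra of a lattice, which has rank $n$.

On the other hand, by normality, $\mathcal O(\widehat S)^G$ is the localization of $R$ at the primes in $x(S)$. These primes form a basis of its unit group modulo scalars. The lemma follows. ∎

The *fan chart* is given by the single cut with $J_k=[0,k]$, where $C_0=B_1$. It is the locus where every $\operatorname{pos}(C_0,C_k)$ is generic.

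**Lemma 5.2.** *For the fan chart $S$, the set $x(S)$ satisfies condition (ii) of Proposition 2.1.*

*Proof.* Let $\widetilde S\subset(G/U)^\ell$ consist of all lifts $(A_0,\dots,A_{\ell-1})$ of galleries in $S$. Projecting the lift of each $B_i$ to $G/[P_i,P_i]$ gives a surjection $\widetilde S\to\widehat S$.

*Step 1: the bracket lifts.* Given $G$-invariant functions on $\widetilde S$, extend their differentials at a point to covectors $(\mu_j)$ on $(G/U)^\ell$. Here $\mu_j\in\mathfrak b_{C_j}$ and $\sum\mu_j=0$. Apply formula (4.1), now with $\ell$ indices.

The result does not depend on the extensions. Indeed, by (3.2) and Lemma 3.1, $Z(\mathbf s)$ is smooth as a scheme. So the conormal space of $\widetilde S$ is spanned by the conormals of the individual gallery conditions. These are the covectors $(y,-y)$ supported at adjacent vertices $j-1,j$, with $y\in\mathfrak u_{C_{j-1}}\cap\mathfrak u_{C_j}$. For such a covector, (4.1) equals $\frac12\langle y,\mu'_{j-1}+\mu_j'\rangle=0$.

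On functions pulled back from $\widehat S$ we recover the original bracket, by taking $\mu_j=0$ at the intermediate vertices.

*Step 2: chord functions are log-canonical.* Call the pairs $(j-1,j)$ and $(0,j)$ *chords*. No two chords cross. A chord $(p,q)$ has a constant position $w$ on $\widetilde S$. Write $A_j=g_jU$. Then $g_p^{-1}g_q\in U\dot wtU$ for a unique $t\in T$. A *chord function* is a function $f=\lambda(t)$, where $\lambda$ is a character of $T$. It is a $G$-invariant unit on $\widetilde S$.

The form $d\log f$ extends to a covector $(-y,y)$ supported at $p$ and $q$, with $y\in\mathfrak b_{C_p}\cap\mathfrak b_{C_q}$. Since $f$ is an eigenfunction for the right $T$-actions at $p$ and $q$, the Cartan parts of $y$ are the constant weights $w\lambda$ and $\lambda$.

For two chord functions, (4.1) gives $\{\log f,\log f'\}=c\langle y,y'\rangle$, where $c\in\frac12\mathbb Z$ depends only on the chords. If the chords have no common endpoint, then $c=0$ because they do not cross. If they have one, then $y$ and $y'$ lie in a common Borel subalgebra, so $\langle y,y'\rangle$ is the pairing of two fixed weights. In both cases the bracket is a rational constant.

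*Step 3: chord functions generate all units.* Build $\widetilde S$ from $A_0\in G/U$ by adding $A_1,\dots,A_{\ell-1}$ in turn. At step $j$, the fibre is a $T$-torsor over a point, $\mathbb A^1$ or $\mathbb C^\times$. The chord $(j-1,j)$ supplies the coordinate in $T$.

The case $\mathbb C^\times$ occurs when $\operatorname{pos}(C_0,C_{j-1})=\operatorname{pos}(C_0,C_j)=u$ and $us<u$, where $s=s_j=s_\alpha$. Translate so that $A_{j-1}=U$ and $A_0=t_0\dot u^{-1}U$. Then $A_j=x_\alpha(z)\dot s\,tU$ with $z\ne0$, where $x_\alpha$ is the root subgroup. In $SL_2$ we have
$$x_\alpha(z)\dot s=x_{-\alpha}(z^{-1})\,\alpha^\vee(z)\,x_\alpha(-z^{-1}).$$
Since $u\alpha<0$, it follows that
$$g_0^{-1}g_j\in U\dot u\,t_0^{-1}\alpha^\vee(z)t\,U .$$
So the chord $(0,j)$ supplies the coordinate $z$.

In every case, chord functions generate the units of the fibre modulo constants. Dividing a unit by a suitable product of chord functions thus makes it constant on fibres, so it descends to the previous stage. All units on $G/U$ are constant. Hence every unit on $\widetilde S$ is a scalar times a product of chord functions.

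This applies to the elements of $x(S)$, and Steps 1 and 2 finish the proof. ∎

Call two charts $S,S'$ *neighbours* if $x(S)$ and $x(S')$ differ in at most one element, up to scalars.

**Lemma 5.3.** *Any two charts are joined by a sequence of neighbours.*

*Proof.* First fix all cuts except the last one. The chain of arcs in the last cut is encoded by a starting vertex and a word in the letters $\mathsf L,\mathsf R$, which record whether the arc grows to the left or to the right. Two changes do not affect the chart:

- changing the last letter;
- changing the first letter and moving the starting vertex so that $J_1$ stays the same.

Together with the swaps $\mathsf{LR}\leftrightarrow\mathsf{RL}$, these changes connect all chains.

A swap changes a single arc. Let $S,S'$ be the two charts, and let $J'$ be the arc used only by $S'$. It is a one-step extension of an arc whose endpoints have a constant position $u$ on $S$. So on $S$ the endpoints of $J'$ have at most two possible positions: $u$ and $us$, or $u$ and $su$.

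Thus $S\setminus S'$ lies in the locus where all arcs of the second chain have generic position, except that $J'$ has the one other value. By (5.1), this locus is empty or is a tower over $\mathcal B$. In the latter case it is irreducible, and it is disjoint from $S'$. So at most one divisorial component of $X\setminus S'$ meets $S$. Both sets $x(S)$, $x(S')$ have $n$ elements, so the charts are neighbours.

Now suppose a chart is defined by at least two cuts. By what we just proved, we may choose its last chain freely. Let it first exhaust the geodesic created by the preceding cut, and then grow to the right. Subarcs of a geodesic impose no conditions, so the last two cuts have the same domain as a single cut. By induction, every chart is joined to a chart defined by one cut. All of those are joined to each other. ∎

## 6. Proof of Theorem 2

The first sentence of the theorem is Lemma 3.3, and part 1 is Lemma 3.1.

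*Part 2.* Let $x=x(S)$ for the fan chart. Conditions (i) and (ii) of Proposition 2.1 hold by Lemmas 5.1 and 5.2.

At each point of $\widehat Z$ the balanced covectors form a space of dimension $n$. At a general point the $dx_j$ are a basis of it. If $\deg x^\nu=0$ and $\Lambda\nu=0$, then Lemma 4.1 applied to $d\log x^\nu$ gives $\nu=0$. This is (iii). So $R$ is an upper cluster algebra as claimed.

*Part 3.* The equations of the divisorial components of $X\setminus Z$ belong to $x$. They are frozen by Lemma 4.2 and Proposition 2.1(a).

Conversely, suppose that $x_k$ is frozen and that its divisor meets $\widehat Z$. By Proposition 2.1(a), the $dx_j$ are linearly independent at a general point of this divisor. So they span the balanced covectors there. At that point $dx_k$ annihilates the $H$-orbit, because $x_k$ is homogeneous and vanishes. Also $\pi(dx_k,dx_j)=\Lambda_{kj}x_kx_j=0$ for all $j$. Lemma 4.1 gives $dx_k=0$, a contradiction.

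*Part 4.* By part 3, the frozen variables belong to $x(S')$ for every chart $S'$. Lemmas 5.3, 5.1 and 2.2 now give:
$$\textit{for every chart $S'$, the set $x(S')$ is an extended cluster, up to scalars.}\tag{6.1}$$
The set of charts does not depend on the starting index. It does not depend on the reduced words either, because changing a reduced word is a cut defined everywhere. By Remark 2.3, all these choices give the same cluster structure up to scalars. ∎

## 7. Proof of Theorem 1

Take $G=SL(V)$, with $k_i=1$ for a vector and $k_i=d-1$ for a covector. The factors of $\widehat X$ are $V\setminus0$ and $V^*\setminus0$, so $R_{\mathbf I}=R_{a,b}(V)$. The two notions of admissibility agree.

For a vector $v_i$, the condition $\operatorname{pos}(B_i,B_{i+1})=w_i$ says that
$$(B_i)_j=\mathbb Cv_i\oplus(B_{i+1})_{j-1}\qquad(1\le j\le d),\tag{7.1}$$
where the subscript denotes the member of a flag of that dimension.

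The sequence consisting of $d$ vectors is good: take a basis and the flags of its cyclic rotations. Dually, the sequence of $d$ covectors is good. Since $\max(a,b)\ge d$, Lemma 3.3 shows that $\mathbf I$ is good. So $R=\mathcal U$ by Theorem 2.

The Weyl generators are irreducible. By (6.1), it suffices to show that each of them vanishes nowhere on some chart. Any sequence of cuts can be completed to one that defines a chart.

*Pairings.* Let $v_i$ be a vector and $u_j$ a covector. Cut along the arc from $B_i$ to $B_j$. On the domain of this cut, $\operatorname{pos}(B_i,B_j)$ is constant. This position determines whether the line $(B_i)_1=\mathbb Cv_i$ lies in the hyperplane $(B_j)_{d-1}=\ker u_j$. Generically it does not, so $u_j(v_i)$ vanishes nowhere on the domain.

*Determinants.* Let $v_{i_1},\dots,v_{i_d}$ be vectors with $1\le i_1<\dots<i_d\le m$. For $r=d,d-1,\dots,1$ we make cuts so that the following holds.

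> The arc from $B_{i_1}$ to $B_{i_r}$ is untouched. At or after $B_{i_r}$, and no later than $B_{i_d}$, the current gallery has a flag $F^r$ such that $v_{i_r},\dots,v_{i_d}$ is a basis of $(F^r)_{d-r+1}$ everywhere on the current domain.

Start with $F^d=B_{i_d}$. Given $F^{r+1}$, cut along the arc from $B_{i_r}$ to $F^{r+1}$. The position $w$ of these two flags is now constant. Hence the generic condition $v_{i_r}\notin(F^{r+1})_{d-r}$ holds everywhere on the new domain.

Write $w=w'w''$, where $w'\in W_{I_{i_r}}$ and $w''$ is the shortest element of $W_{I_{i_r}}w$. Choose the new geodesic according to this factorization, and let $F^r$ be the flag reached after $w'$. It is the flag with line $\mathbb Cv_{i_r}$ that is nearest to $F^{r+1}$. Its members are the subspaces $\mathbb Cv_{i_r}+(F^{r+1})_j$, so it has the required property.

At $r=1$ we conclude that $\det(v_{i_1},\dots,v_{i_d})$ vanishes nowhere on the domain. Determinants of covectors are treated dually.

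Thus $R\subset\mathcal A\subset\mathcal U=R$.

*Comparison with Scott's structure.* Let $b=0$. By (7.1), on $Z$ the space $(B_i)_j$ has basis $v_i,\dots,v_{i+j-1}$. On the fan chart every $\operatorname{pos}(B_1,B_j)$ is constant. So the Plücker coordinates indexed by
$$[1,p]\cup[j,\,j+d-p-1]\subset[1,a],\qquad 0\le p<\min(j,d),$$
vanish nowhere on it. There are $d(a-d)+1=n$ such sets, so these coordinates make up $x(S)$.

They form the rectangles seed of Scott's cluster algebra [FWZ, §6.7]. Its exchange matrix has nonzero columns with entries $0,\pm1$, so its exchange binomials are irreducible. Remark 2.3 identifies the two structures. ∎

## 8. Proof of Theorem 3

The sequence contains six consecutive vectors, so it is admissible, and it is good by Lemma 3.3. Write the configuration as $E_1,\dots,E_4,v_1,\dots,v_6$, and put $(ij)=E_i\wedge E_j$.

Let $R_\lambda$ be the graded component that is linear in each $E_i$ and independent of the vectors. The module $\bigwedge^3V\otimes\bigwedge^3V$ is a sum of four distinct self-dual irreducibles, so $\dim R_\lambda=4$. The centre of $G$ forces an invariant of the $E_i$ to have even total degree. So the products of elements of smaller degree span only
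$$(12)(34),\qquad(13)(24),\qquad(14)(23).$$
If $\mathcal A=R$, some cluster variable or frozen variable $x$ must therefore lie in $R_\lambda$. We show that this contradicts Proposition 2.1(c).

*A formula for $x$.* Split $V=V_1\oplus V_2\oplus V_3$ into three planes. Consider quadruples $E_i=e_{i1}\wedge e_{i2}\wedge e_{i3}$ with $e_{ir}\in V_r$. Their $G$-translates are dense. Indeed, for a general quadruple, $V$ is the direct sum of the first two subspaces, and the other two are graphs of isomorphisms whose ratio is diagonalizable.

Put $[ij]_r=\det(e_{ir},e_{jr})$. Multilinearity and $SL_2^3$-invariance give
$$x=p(z_1,z_2,z_3)\prod_r[14]_r[23]_r,\qquad z_r=\frac{[12]_r[34]_r}{[14]_r[23]_r},$$
where $p$ has degree at most one in each variable. Permuting the blocks shows that $p$ is symmetric.

If $p$ were a monomial, $x$ would be proportional to $(14)(23)$ or $(12)(34)$. But $x$ is prime. So $p$ is squarefree and is not a monomial. Hence there is a point $z\in(\mathbb C^\times)^3$ with $p(z)=0$ and $dp(z)\ne0$.

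Choose a split quadruple with these values $z_r$, such that $e_{1r},e_{2r},e_{4r}$ are pairwise independent for each $r$. At this quadruple $x=0$. Along split quadruples, $dx=\sum\kappa_r\,d\log z_r$ there, with some $\kappa_r\ne0$.

*The vector field $\mathsf v_x$.* For $ij\in\{12,23,34,14\}$, let $h_{ij}\in\mathfrak{sl}(V)$ have eigenvalue $\kappa_r/2$ on $e_{ir}$ and $-\kappa_r/2$ on $e_{jr}$, for each $r$.

The block scalars $(t_1,t_2,t_3)$ with $t_1t_2t_3=1$ fix all the $E_i$. So the components $\mu_j$ of $dx$ are block diagonal, and they can be read off from the formula for $x$:
$$\mu_1=h_{12}-h_{14},\quad \mu_2=-h_{12}-h_{23},\quad \mu_3=h_{23}+h_{34},\quad \mu_4=h_{14}-h_{34}.$$
The components at the vectors are zero.

Put $c=h_{14}$ and $\kappa=\frac12\sum\kappa_r$. We have $\mu_jE_j=0$. The elements $\xi_j+c$ equal $h_{12},-h_{23},h_{34},h_{14}$ for $j=1,\dots,4$, and they equal $c$ at the vectors. So, up to a vector tangent to the $G$-orbit, $\mathsf v_x$ is the velocity of the curve
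$$\gamma(t)=\big(e^{\kappa t}E_1,\ e^{-\kappa t}E_2,\ e^{\kappa t}E_3,\ e^{-\kappa t}E_4,\ e^{tc}v_1,\dots,e^{tc}v_6\big).$$
This holds for all $t$, because the rescaling of the $E_j$ preserves the function $x$ and hence the $\mu_j$.

*The contradiction.* For $f\in R$ we have $\frac d{dt}f(\gamma(t))=\{x,f\}(\gamma(t))$, and $x$ vanishes along $\gamma$. By Proposition 2.1(c), $f(\gamma(t))$ is a polynomial in $t$. Since $c$ is semisimple, it is also a linear combination of exponentials. So it is constant.

Apply this to $f=E_2\wedge v_1\wedge v_2\wedge v_3$, for all choices of the vectors. It follows that $c$ preserves the subspace represented by $E_2$. Being block diagonal, $c$ then preserves each line $\mathbb Ce_{2r}$. But when $\kappa_r\ne0$, the only eigenlines of $c$ in $V_r$ are $\mathbb Ce_{1r}$ and $\mathbb Ce_{4r}$. This is a contradiction. ∎
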